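\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Zp}{\bZ_{(p)}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\blockdiff}{\widetilde{\Diff}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Hom}{\operatorname{Hom}}
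\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\lra}{\longrightarrow}

\title[MMM-classes in odd characteristic]{Generalised Miller--Morita--Mumford classes for topological bundles in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebert and Randal-Williams extended the generalised Miller--Morita--Mumford classes from smooth to topological fibre bundles over fields of characteristic $0$ and $2$. We decide for every other field, and every fibre dimension $d$, whether the same can be done. In odd characteristic $p$ all the classes extend if and only if $p$ divides none of the orders $|bP_{4j}|$ with $6 \leq 2j+2 \leq d$. When this condition fails, some class distinguishes two fibrewise homeomorphic smooth bundles, with exactly one exception: $d=p=7$.
\end{abstract}

\maketitle

\section{Introduction}

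Let $\pi : E \to B$ be an oriented smooth fibre bundle whose fibres are closed $d$-manifolds, let $T_vE$ be its vertical tangent bundle, and let $R$ be a commutative ring. Each $c \in H^i(BSO(d);R)$ determines a generalised Miller--Morita--Mumford class, or MMM-class,
$$\kappa_c(\pi) := \pi_!(c(T_vE)) \in H^{i-d}(B;R).$$
If $R$ is a field of characteristic other than $2$, then $c$ is a polynomial in $p_1,\ldots,p_{n-1},e$ when $d=2n$, and in $p_1,\ldots,p_n$ when $d=2n+1$.

There are two senses in which $\kappa_c$ might be independent of the smooth structure. We say that it \emph{extends} if there is a characteristic class of oriented bundles of closed topological $d$-manifolds, natural under pull-back, which equals $\kappa_c$ on every smooth bundle. We say that it is a \emph{topological invariant} if it takes the same value on any two smooth bundles which are isomorphic as oriented topological bundles. The first property implies the second.

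Ebert and Randal-Williams \cite[Theorem B]{ERW} proved that all MMM-classes extend when $R$ is a field of characteristic $0$ or $2$. Hebestreit, Land, L\"uck and Randal-Williams \cite{HLLRW} later defined $\kappa_c$ for topological block bundles and any $R$, provided that $c$ comes from $BS\Top \times K(\bZ,d)$. They point out that this does not account for all integral classes. In this note we settle the case of every remaining field. The answer is expressed in terms of the odd integers
$$\gamma_j := (2^{2j-1}-1)\cdot \operatorname{numerator}\big(|B_{2j}|/4j\big) = 1,\ 7,\ 31,\ 127,\ 7\cdot 73,\ 23\cdot 89\cdot 691,\ \ldots,$$
where $B_2=\tfrac16$, $B_4=-\tfrac1{30},\ldots$ are the Bernoulli numbers. For $j \geq 2$, $\gamma_j$ is the odd part of the order of the group $bP_{4j}$ of homotopy spheres bounding parallelisable $4j$-manifolds. For $p$ a prime or zero, set
$$k(p) := \inf\{ j \geq 1 : p \text{ divides } \gamma_j\} \in \{2,3,\ldots,\infty\}.$$

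\begin{MainThm}\label{thm:A}
Let $\bF$ be a field of characteristic $p \geq 0$. All MMM-classes with coefficients in $\bF$ and fibre dimension $d$ extend if and only if $d \leq 2k(p)+1$. All MMM-classes with integer coefficients extend if and only if $d \leq 5$.
\end{MainThm}

As $k(0)=k(2)=\infty$, this contains the theorem of Ebert and Randal-Williams. An odd prime has $k(p)=\infty$ exactly when it is regular and $2$ has even order modulo $p$. Their theorem therefore holds in all dimensions for $p=3,5,11,13,17,19,29$, while for $p=7,31,127,73,23$ it first fails in dimension $6,8,10,12,14$ respectively. We can also say what happens to the simplest classes individually.

\begin{MainThm}\label{thm:B}
Take coefficients in a field of odd characteristic $p$, and let $m \geq 1$.
\begin{enumerate}[(i)]
\item $\kappa_{p_m}$ fails to extend if and only if $m \geq k(p)$ and $2m+2 \leq d \leq 4m-1$.
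\item $\kappa_{p_m}$ fails to be a topological invariant if and only if $m \geq k(p)$ and $2m+2 \leq d \leq 4m-2$.
\item Let $d$ be even. If $m \geq k(p)$ and $d \geq 2m+2$ then $\kappa_{ep_m}$ is not a topological invariant. Otherwise it extends.
\end{enumerate}
\end{MainThm}

Thus a topological invariant need not extend. For the collection of all MMM-classes the two properties differ in just one case.

\begin{MainThm}\label{thm:C}
Let $\bF$ be a field of characteristic $p \geq 0$. All MMM-classes with coefficients in $\bF$ and fibre dimension $d$ are topological invariants if and only if $d \leq 2k(p)+1$ or $d=p=7$.
\end{MainThm}

For \emph{stable} vector bundles the role of the $\gamma_j$ is classical. Milnor \cite{Milnor} found topologically trivial stable bundles with non-zero torsion Pontrjagin classes, and Sharma \cite{Sharma} studied which multiples of the $p_j$ are topologically invariant; see \cite[\S 22]{Rudyak} for a survey. The usual stability theorem for $\Top(d)/O(d)$ brings such examples down to rank about $4k(p)$. To reach the optimal rank $2k(p)+2$ we prove the following result, which for large $k(p)$ lies well outside Igusa's stable range for pseudoisotopies.

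\begin{MainThm}\label{thm:D}
Suppose that $k(p)$ is finite, and let $d=2k(p)+2$. Then the Gromoll map
$$\pi_i(B\Diff_\partial(D^d)) \lra \Theta_{d+i}$$
is a $p$-local isomorphism for $1 \leq i \leq d-5$.
\end{MainThm}

The rational analogue is due to Randal-Williams \cite[Theorem 4.1]{RWUpper}. We follow his strategy, replacing its appeal to the rational calculations of Berglund and Madsen \cite{BM} by a $p$-local argument. Krannich \cite{KrPseudo} has related $p$-local results for pseudoisotopies of discs. Exotic spheres at this depth of the Gromoll filtration were first found by Antonelli, Burghelea and Kahn \cite{ABK}. Our application also requires control of the order of a lift.

We do not classify arbitrary individual classes $\kappa_c$ above the threshold of Theorem \ref{thm:A}. For topological block bundles our results leave one dimension undecided for each prime with $k(p)<\infty$; see Remark \ref{rem:block}.

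\section{Homotopy spheres at an odd prime}\label{sec:prelim}

From now on $p$ is an odd prime, and base spaces are CW complexes. We write
$$h_j = 2^{2j}(2^{2j-1}-1)|B_{2j}|/(2j)!$$
for the coefficient of $p_j$ in the Hirzebruch polynomial $\cL_j$.

\begin{lemma}
If $k=k(p)$ is finite, then $4 \leq 2k \leq p-3$. In particular $p \geq 7$.
\end{lemma}
\begin{proof}
We have $k \geq 2$ as $\gamma_1=1$. If $p$ divides $2^{2k-1}-1$, then by minimality $2k-1$ is the order of $2$ modulo $p$. Being odd, it divides $(p-1)/2$, so $p \geq 4k-1 \geq 2k+3$. If $p$ divides the numerator of $B_{2k}/4k$, then $p-1$ does not divide $2k$, by von Staudt's theorem. Kummer's congruence lets us reduce $2k$ modulo $p-1$, so minimality gives $2k \leq p-3$.
\end{proof}

Whenever $k=k(p)$ is finite, we let $q>1$ be the largest power of $p$ dividing $\gamma_k$. The groups $\pi_{a+i}(S^a)$ have no $p$-torsion for $i<2p-3$, and $4k \leq 2p-6$. Together with the lemma, \cite{KM} and Freudenthal's theorem, this gives the following.
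\begin{enumerate}[(a)]
\item $h_j$ is a unit of $\Zp$ for $j<k$, and $h_k$ is $q$ times a unit.
\item The maps $G/O \to BO$ and $G/\Top \to B\Top$ are $p$-local isomorphisms on $\pi_i$ for $i \leq 4k$.
\item For $5 \leq i \leq 4k$ the $p$-part of $\Theta_i \cong \pi_i(\Top/O)$ is trivial unless $i=4k-1$. In that degree it is the $p$-part of $bP_{4k}$, and is cyclic of order $q$.
\item If a simply-connected space is $p$-locally $a$-connected, then its Hurewicz map is a $p$-local isomorphism in degrees $0<i \leq \min(2a,4k)$.
\end{enumerate}

We will also use Sullivan's orientation $\Delta$ of oriented topological bundles in $KO[\tfrac12]$-theory. Its Pontrjagin character is $\cL^{-1}$ times the ordinary Thom class; see \cite[Chapter 5]{MM} or \cite[\S 3]{RWSign}. For $r$ prime to $p$ the stable Adams operation gives $\psi^r\Delta = \rho^r\cdot\Delta$, where $\rho^r$ is a unit in $p$-local $KO$-theory. The class $\rho^r-1$ defines a map $BS\Top \to BSO_{(p)}$, and we write
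$$f_r : BSO \lra BS\Top \lra BSO_{(p)}$$
for the composition. For a vector bundle with total Pontrjagin class $\prod(1+x_i^2)$ we have
\begin{equation}\label{eq:rho}
\ph(\rho^r) = \prod_i \frac{\tanh(rx_i)}{r\tanh(x_i)}.
\end{equation}

\section{Topological bundles have MMM-classes up to dimension $2k(p)+1$}\label{sec:exist}

The vertical tangent microbundle of an oriented topological bundle is classified by a map $E \to BS\Top(d)$, by the Kister--Mazur theorem. So, as in \cite[\S 4]{ERW}, $\kappa_c$ extends whenever $c$ is the restriction of a class on $BS\Top(d)$. We call such a $c$ \emph{topological}. The topological classes form a subring, closed under cohomology operations. It contains all characteristic classes of the underlying spherical fibration, in particular the Euler and Stiefel--Whitney classes.

The next two lemmas are essentially known. For the first compare \cite{Sharma}, and for the rational form of the second see \cite[\S 1.2.2]{KrRW}.

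\begin{lemma}\label{lem:stable}
If $m<k(p)$, then $p_m \in H^{4m}(BSO;\Zp)$ is the restriction of a class on $BS\Top$.
\end{lemma}
\begin{proof}
Let $r$ be a primitive root modulo $p^2$. A vector bundle over $S^{4j}$ has reduced Pontrjagin character $\pm p_j/(2j-1)!$, and by \eqref{eq:rho} it has $\ph(\rho^r-1) = -(r^{2j}-1)h_jp_j$. Thus $f_r$ acts on $\pi_{4j}$ as multiplication by
$$\pm (r^{2j}-1)\,2^{2j}(2^{2j-1}-1)B_{2j}/2j.$$
By the theorems of von Staudt, $r^{2j}-1$ has the same $p$-adic valuation as the denominator of $B_{2j}/2j$. This number is therefore $\gamma_j$ times a unit of $\Zp$. So $f_r$ is a $p$-local isomorphism on $\pi_i$ for $i<4k(p)$, and hence on $H^i(-;\Zp)$ for $i \leq 4k(p)-2$. It factors through $BS\Top$.
\end{proof}

\begin{lemma}\label{lem:top}
The class $p_n \in H^{4n}(BSO(2n+1);\bZ[\tfrac12])$ is a characteristic class of oriented $S^{2n}$-fibrations.
\end{lemma}
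\begin{proof}
Let $\pi : S \to X$ be such a fibration. Its Euler class is $2$-torsion, so with $2$ inverted $H^*(S)$ is free over $H^*(X)$ on $1$ and a class $y$ with $\pi_!y=1$. Completing the square shows that there is a unique such $y$ whose square lies in $H^*(X)$. So $4y^2$ is a characteristic class. For the sphere bundle of a vector bundle $V$ we have $e(T_vS)^2=p_n(T_vS)=\pi^*p_n(V)$, whence $y=\tfrac12e(T_vS)$ and $4y^2=p_n(V)$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every class in $H^*(BSO(d);R)$ is topological if $R$ is a field of characteristic $p$ and $d \leq 2k(p)+1$, or if $R=\bZ$ and $d \leq 5$.
\end{proposition}
\begin{proof}
In the first case let $n=\lfloor d/2\rfloor \leq k(p)$. Lemma \ref{lem:stable} applies to $p_1,\ldots,p_{n-1}$. The remaining generator is $e$ if $d$ is even, and is covered by Lemma \ref{lem:top} if $d$ is odd.

In the second case, all torsion classes are Bocksteins of polynomials in the Stiefel--Whitney classes, so they are topological. It remains to treat $p_1$, and $p_2$ when $d=5$. It suffices to find, for each prime, a topological multiple of these classes with coefficient prime to it. We may clear denominators in doing so, as $BS\Top$ and $BSG(5)$ have finite type. Morgan and Sullivan \cite[\S 7]{MS} lift $\cL_1=p_1/3$ and $\cL_2=(7p_2-p_1^2)/45$ to $H^*(BS\Top;\bZ_{(2)})$, which deals with the prime $2$. At odd primes use Lemma \ref{lem:stable} for $p_1$ and Lemma \ref{lem:top} for $p_2$.
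\end{proof}

\begin{remark}\label{rem:block}
For $d \leq 2k(p)$ the generators over a field all come from $BS\Top\times K(\bZ,d)$, so by \cite{HLLRW} all MMM-classes extend even to topological block bundles. For $d \geq 2k(p)+2$ they do not, by Theorem \ref{thm:A}. We do not decide the block case when $d=2k(p)+1$.
\end{remark}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:examples}

We first construct the counterexamples, assuming Theorem \ref{thm:D}. In the following four propositions $k=k(p)$ is finite, $m \geq k$, and coefficients lie in a field of characteristic $p$. Write $P^i = S^{i-1}\cup_q D^i$ for the Moore space.

\begin{proposition}\label{prop:V}
There is an oriented vector bundle $V \to P^{4k}$ of rank $2k+2$ which is trivial as a topological $\bR^{2k+2}$-bundle and has $p_k(V) \neq 0$.
\end{proposition}
\begin{proof}
Morlet's equivalence $B\Diff_\partial(D^d) \simeq \Omega^d_0(\Top(d)/O(d))$ identifies the Gromoll map with stabilisation \cite{BL}. So Theorem \ref{thm:D} says that
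$$\pi_{4k-1}(\Top(2k+2)/O(2k+2)) \lra \pi_{4k-1}(\Top/O)$$
is a $p$-local isomorphism. By (c), the source has an element of order $q$ whose image generates the $p$-part of the target. Extend it over $P^{4k}$, and let $V$ be the resulting topologically trivial vector bundle.

By (c), the stabilisation of this map generates the first group in the exact sequence
$$[P^{4k},\Top/O] \lra [P^{4k},BO] \lra [P^{4k},B\Top].$$
The middle group is $\pi_{4k}(BO)/q$. By (b) we have $\pi_{4k}(B\Top)_{(p)} \cong \Zp$, and by (c) the image of $\pi_{4k}(BO)_{(p)}$ has index $q$. So the second map is zero, and $V$ stably generates $\pi_{4k}(BO)/q$. On a generator of $\pi_{4k}(BO)$ the class $p_k$ takes the value $\pm(2k-1)!$ or twice this, which is prime to $p$.
\end{proof}

\begin{proposition}\label{prop:euler}
If $d \geq 2m+2$ is even, then $\kappa_{ep_m}$ is not a topological invariant.
\end{proposition}
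\begin{proof}
Let $L \to \mathbb{CP}^\infty$ be the tautological line bundle and $U=L^{\oplus(m-k)}\oplus\bR^{d-2m-2}$. Over $P^{4k}\times\mathbb{CP}^\infty$ the bundles $U_0=\bR^{2k+2}\times U$ and $U_1=V\times U$ are topologically isomorphic, and
$$p_m(U_1)-p_m(U_0) = p_k(V)\times c_1(L)^{2(m-k)} \neq 0.$$
Their fibrewise one-point compactifications $S(U_i\oplus\bR)$ are therefore homeomorphic $S^d$-bundles, and these have $\kappa_{ep_m}=2p_m(U_i)$.
\end{proof}

\begin{proposition}\label{prop:noninv}
If $2m+2 \leq d \leq 4m-2$, then $\kappa_{p_m}$ is not a topological invariant.
\end{proposition}
\begin{proof}
Let $r \geq 0$ be least such that $a:=d-2(m-k)-2r$ is at most $4k-2$. As $d \leq 4m-2$ we have $s:=m-k-r \geq 0$, and $d=a+4r+2s$. If $r=0$ then $a \geq 2k+2$, and if $r>0$ then $a \geq 4k-3$. In both cases $a \geq 1$ and $a+r \geq 2k+2$.

Let $E' \to B'$ be the product of $r$ copies of a $K3$ surface, each regarded as a bundle over a point, and $s$ copies of a surface bundle over a surface with signature $4$ \cite{Meyer}. Then
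$$\langle p_{m-k}(T_vE'),[E']\rangle = (-48)^r\,12^s,$$
which is prime to $p$. With $T^a$ the torus, consider the smooth bundle
$$\pi : E = E'\times T^a\times P^{4k-a} \lra B'\times P^{4k-a},$$
whose fibres have dimension $d$. Since $w_4(K3)=0$, the bundle $T(K3)\oplus\bR$ has two independent sections. Using this $r$ times, we find that $T_vE$ has $a+r$ independent sections, so $T_vE \cong U\oplus\bR^{2k+2}$ for some $U$.

A degree one map $T^a \to S^a$ gives a map $g : E \to S^a\wedge P^{4k-a}=P^{4k}$. The bundle $U\oplus g^*V$ is topologically isomorphic to $T_vE$. As $d \geq 5$, fibrewise smoothing theory (\cite[Essay V]{KS}, \cite{BL}) shows that it is the vertical tangent bundle of a second fibrewise smooth structure on $\pi$. The two values of $\kappa_{p_m}$ differ by
$$\pi_!\big(p_{m-k}(U)\cdot g^*p_k(V)\big).$$
This is the cross product of $\kappa_{p_{m-k}}(E' \to B') \neq 0$ with a generator of $H^{4k-a}(P^{4k-a})$, so it is non-zero.
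\end{proof}

\begin{proposition}\label{prop:degone}
If $d=4m-1$, then $\kappa_{p_m}$ does not extend.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the generator of $bP_{4k}$ which bounds the parallelisable plumbing $Q$ of signature $8$, and let $b$ be its order. The $p$-part of $b$ is $q$. Winkelnkemper \cite{Wink} constructs a closed connected oriented $(4k-1)$-manifold $M$ with an orientation-preserving diffeomorphism $M\#\Sigma \to M$. Composing with the standard homeomorphism $M \to M\#\Sigma$ gives a homeomorphism $\phi$ of $M$. On isotopy classes of smooth structures, $\phi^*$ commutes with connected sum by homotopy spheres, and it changes the given structure by $\Sigma$. Hence $\phi^b$ is isotopic to a diffeomorphism $\psi$.

Glue the ends $M$ and $M\#\Sigma$ of the standard cobordism from $M\sqcup\Sigma$ to $M\#\Sigma$. This gives a smooth manifold with boundary $\Sigma$. Coning off the boundary yields the mapping torus $X_\phi$, while filling it with $Q$ yields a closed smooth manifold $X'$. These have the same decomposable Pontrjagin numbers, and their signatures differ by $\pm8$. Thus
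$$h_k\big(p_k[X']-p_k[X_\phi]\big)=\pm8.$$
As $p_k[X']$ is an integer, (a) shows that $p_k[X_\psi]=b\cdot p_k[X_\phi]$ is prime to $p$.

The smooth bundle $X_\psi\times (K3)^{m-k} \to S^1$ therefore has $\kappa_{p_m} \neq 0$. Topologically it is pulled back from $X_\phi\times(K3)^{m-k} \to S^1$ along a map $S^1 \to S^1$ of degree $b$. As $p$ divides $b$, any extension of $\kappa_{p_m}$ would vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The negative statements are Propositions \ref{prop:euler}--\ref{prop:degone}. If $m<k(p)$ then $p_m$ is topological by Lemma \ref{lem:stable}. If $d \leq 2m+1$ then $p_m$ is zero, or is $e^2$, or is covered by Lemma \ref{lem:top}. In all these cases $\kappa_{p_m}$ and $\kappa_{ep_m}$ extend.

If $d \geq 4m$ then $\kappa_{p_m}$ is zero or is a Pontrjagin number of the fibre. By Novikov's theorem it extends, taking the value $0$ on non-smoothable fibres. Finally, if $d=4m-1$ then $\kappa_{p_m}$ is the reduction of a class in $H^1(B;\bZ)$. This is determined by its rationalisation, so it is a topological invariant.
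\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Characteristics $0$ and $2$ are covered by \cite[Theorem B]{ERW}, and the other positive statements by Proposition \ref{prop:exist}. If $d \geq 2k(p)+2$, put $m=\lfloor d/2\rfloor-1 \geq k(p) \geq 2$. Then
\begin{equation}\label{eq:m}
2m+2 \leq d \leq 2m+3 \leq 4m-1,
\end{equation}
so $\kappa_{p_m}$ does not extend, by Theorem \ref{thm:B}(i). Taking $p=7$ shows that for $d \geq 6$ the integral class $\kappa_{p_m}$ does not extend either.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:seven}

For $d \leq 2k(p)+1$ we apply Theorem \ref{thm:A}. For larger $d$, the integer $m$ in \eqref{eq:m} satisfies $d \leq 4m-2$ unless $m=2$ and $d=7$, which forces $k(p)=2$ and so $p=7$. By Theorem \ref{thm:B}(ii), it remains to prove that all MMM-classes are topological invariants when $d=p=7$. By linearity we may take coefficients in $\bF_7$.

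Let $\pi : E \to B$ be an oriented topological bundle with $7$-dimensional fibres and two fibrewise smooth structures, having vertical tangent bundles $T_0$ and $T_1$. For $c \in H^*(BSO(7))=\bF_7[p_1,p_2,p_3]$ put
$$D(c):=\pi_!(c(T_1)-c(T_0)), \qquad D_j:=D(p_2p_3^j).$$
We write $s_i=x_1^{2i}+x_2^{2i}+x_3^{2i}$ for the power sums and $\cP$ for the total reduced power. The class $w=\prod(1+x_i^6)$ describes the action of $\cP$ on the Thom class, so it is topological.

\begin{lemma}\label{lem:monomials}
Every monomial other than the $p_2p_3^j$ is topological, so is annihilated by $D$.
\end{lemma}
\begin{proof}
The classes $p_1$ and $p_3$ are topological by Lemmas \ref{lem:stable} and \ref{lem:top}. So are $s_3$ and $s_6$, which are polynomials in the components of $w$, and so is $s_4=\tfrac12\cP^1p_1$. Newton's formulae
\begin{align*}
s_3&=p_1^3-3p_1p_2+3p_3,\\
s_4&=p_1^4-4p_1^2p_2+4p_1p_3+2p_2^2,\\
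s_6&=p_1^6-6p_1^4p_2+9p_1^2p_2^2+6p_1^3p_3-12p_1p_2p_3+3p_3^2-2p_2^3
\end{align*}
show in turn that $p_1p_2$, $p_2^2$ and $p_2^3$ are topological. Each monomial in question is a product of copies of $p_1$, $p_3$ and these three classes.
\end{proof}

So we must show that all $D_j$ vanish. If $c$ has degree $12j+8$, let $\lambda(c)$ be its coefficient of $p_2p_3^j$. Then $D(c)=\lambda(c)D_j$.

We compute $\lambda$ using a pair of model bundles, suggested by the relations in Ewing's work on fixed point sets \cite{Ewing}. Let $X$ be the product of a sufficiently large finite skeleton of $BC_7$ with $S^2$. Let $\chi$ be the standard complex line bundle on the first factor and $\eta$ the Hopf bundle on the second. Put $t=c_1(\chi)$ and $y=c_1(\eta)$, and let $u \in H^1(X)$ satisfy $\beta u=t$. Define
$$U_i := \big((\chi\oplus\chi^2\oplus\chi^4)\otimes\eta^i\big)\oplus\bR, \qquad i=0,1.$$
The complex summand has total Chern class $1+3iy+t^3$, so $p_1(U_i)=0$, $p_2(U_i)=it^3y$ and $p_3(U_i)=t^6$. For $c$ of degree $12j+8$ it follows that
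\begin{equation}\label{eq:model}
c(U_0)=0, \qquad c(U_1)=\lambda(c)\,t^{6j+3}y.
\end{equation}

\begin{lemma}\label{lem:powers}
$\cP^iD_j=\binom{6j}{i}D_{i+j}$.
\end{lemma}
\begin{proof}
The Gysin map is the Thom isomorphism of $-T_vE$ followed by a stable collapse map. Hence $\cP\kappa_c=\kappa_{\cP(c)w^{-1}}$, and so $\cP D(c)=D(\cP(c)w^{-1})$. The complex summand of $U_1$ has Euler class $t^3$, so $w(U_1)t^3=\cP(t^3)$ and $w(U_1)=(1+t^6)^3$. For $c=p_2p_3^j$ we get
$$(\cP(c)w^{-1})(U_1)=\cP(t^{6j+3}y)(1+t^6)^{-3}=t^{6j+3}y\,(1+t^6)^{6j}.$$
Now apply \eqref{eq:model}.
\end{proof}

\begin{lemma}\label{lem:Q}
If $6j+1=7^r$ with $r \geq 0$, then $D_j=0$.
\end{lemma}
\begin{proof}
Write $Z=BSO_{(7)}$, and replace the map $f_2 : BSO \to Z$ of Section \ref{sec:prelim} by an inclusion. The class $\ell=\ph_2-\tfrac12\ph_1^2$, where $\ph_i$ has degree $4i$, lies in $H^8(Z;\bZ_{(7)})$. It pulls back to the degree $8$ part of $\log\ph(\rho^2)$. Since
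\begin{equation}\label{eq:cosh}
\frac{\tanh 2x}{2\tanh x}=\frac{\cosh^2x}{\cosh 2x}=\exp\big(-x^2+\tfrac76x^4+\cdots\big),
\end{equation}
we have $f_2^*\ell=\tfrac76s_2$, where $s_2=p_1^2-2p_2$. Choose a cocycle representing $\ell$ which restricts to $7$ times a cocycle representing $s_2/6$. Its reduction is a class $\tau \in H^8(Z,BSO;\bF_7)$ with $\beta\tau=\pm\partial(s_2/6)$, where $\partial$ is the connecting map. Let $Q_r$ be the Milnor primitive of degree $2\cdot7^r-1$. As $Z$ has no cohomology in odd degrees, $Q_r\tau=\partial c$ for some $c \in H^{12j+8}(BSO;\bF_7)$.

Suppose that $V_0$ and $V_1$ are oriented vector bundles over some space, whose classifying maps become homotopic in $Z$. Pulling back $\tau$ along a homotopy and desuspending gives a class $\sigma$ of degree $7$ with
\begin{equation}\label{eq:sigma}
\beta\sigma=\pm\tfrac16\big(s_2(V_1)-s_2(V_0)\big), \qquad Q_r\sigma=\pm\big(c(V_1)-c(V_0)\big).
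\end{equation}

This applies to $T_0$ and $T_1$, because $f_2$ factors through $BS\Top$. The operation $Q_r$ is a derivation which kills the Thom class of any oriented vector bundle, so it commutes with $\pi_!$ up to sign. As the fibres have dimension $7$, the class $\pi_!\sigma$ has degree zero. Therefore
$$\lambda(c)D_j=D(c)=\pm Q_r\pi_!\sigma=0.$$

To see that $\lambda(c) \neq 0$, we show that \eqref{eq:sigma} also applies to $U_0$ and $U_1$. For a complex line bundle $L$ put $g(L)=\tfrac12(L+L^{-1})$. The complexification of $\rho^2(L)$ is $g(L)^2/g(L^2)$, by \eqref{eq:rho} and \eqref{eq:cosh} in the universal case, and $\rho^2$ takes sums to products. With $\epsilon=\eta-1$ we have $\epsilon^2=0$, and so
$$g(\chi^a\eta^i)=g(\chi^a)(1+iv_a\epsilon), \quad\text{where } v_a=\frac{\chi^a-\chi^{-a}}{\chi^a+\chi^{-a}}.$$
Doubling permutes $\{1,2,4\}$ modulo $7$, so
$$\rho^2(U_1)/\rho^2(U_0)=\prod_{a=1,2,4}\frac{1+2v_a\epsilon}{1+2v_{2a}\epsilon}=1.$$
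Complexification is injective at the prime $7$, so $U_0$ and $U_1$ do become homotopic in $Z$. The resulting $\sigma \in H^7(X)$ is non-zero, since $\beta\sigma=\pm\tfrac13t^3y$. Now $Q_r$ sends the basis $ut^3$, $ut^2y$ of $H^7(X)$ to $\pm t^{7^r+3}$, $\pm t^{7^r+2}y$, so $Q_r\sigma \neq 0$. By \eqref{eq:sigma} and \eqref{eq:model} this means that $\lambda(c) \neq 0$.
\end{proof}

We finish by induction on $j$. Write $6j+1=7^ra$ with $a$ prime to $7$. If $a=1$, apply Lemma \ref{lem:Q}. Otherwise $a \geq 13$, as $a \equiv 1 \bmod 6$. Put $j'=j-7^r$. Then $6j'=7^r(a-7)+(7^r-1)$ is positive, and $\binom{6j'}{7^r} \equiv a \not\equiv 0 \bmod 7$ by Lucas' theorem. By Lemma \ref{lem:powers}, $D_j$ is a multiple of $\cP^{7^r}D_{j'}=0$. This proves Theorem \ref{thm:C}.

\section{Proof of Theorem \ref{thm:D}}\label{sec:discs}

Let $k=k(p)$. If $k=2$ the statement is $\pi_0\Diff_\partial(D^6)\cong\Theta_7$, which is due to Cerf \cite{Cerf}. So suppose that $k \geq 3$, and put
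$$n=k+1 \geq 4, \qquad N=2n-4=4k-2n.$$
In this section (co)homology has coefficients in $\Zp$ unless stated otherwise, and $m$ ranges over the integers with $n/2<m \leq k$.

Let $W=\#^g(S^n\times S^n)\setminus\operatorname{int}D^{2n}$ with $g$ large, and let $H=H_n(W;\bZ)$. Thus $W$ is a boundary connected sum of plumbings of two copies of $S^n\times D^n$. Frame it by an immersion into $\bR^{2n}$ which embeds each $S^n\times D^n$ in the standard way. The framing determines a quadratic refinement $\mu$ of the intersection form \cite{KM}, and this is hyperbolic. Let $\Gamma$ be its automorphism group.

Let $K=\tau_{\leq 2n-1}BO$ be the Postnikov truncation, and let $\theta : Y \to BO(2n)$ be the homotopy fibre of $BO(2n) \to K$. This is the $(2n-1)$-connected cover. A smooth block bundle with fibre $W$ and trivialised boundary has a stable vertical tangent bundle \cite{ERW, HLLRW}. By a \emph{$\theta$-structure} on it we mean a nullhomotopy of the resulting map from the total space to $K$, which on the boundary is given by the framing. For fibre bundles this is a $\theta$-structure in the usual sense. Let $\cM$ and $\tM$ be the components of the framed manifold $W$ in the classifying spaces for fibre bundles and block bundles with $\theta$-structure. A $\theta$-structure determines a stable framing over the $n$-skeleton of $W$, so monodromy preserves $\mu$, and we have maps
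$$\cM \lra \tM \lra B\Gamma.$$
We will show that the first is a homology isomorphism in degrees $\leq N$.

Let $\xi \in K^0(B\Gamma)$ be the Atiyah--Meyer signature class of the universal local system \cite[\S 2.2]{RWSign}. As $2m-n<p$, there are classes
$$z_m := \ch_{2m-n}(\xi) \in H^{4m-2n}(B\Gamma).$$
Closing up the fibres with a disc defines classes $\kappa_{p_m} \in H^{4m-2n}(\tM)$. The family signature theorem for block bundles \cite[\S 2.5]{RWSign} says that $2^{2m-n}z_m=\kappa_{\cL_m}$ rationally. Every decomposable monomial in $\cL_m$ has a factor of degree at most $2n-2$, which the $\theta$-structure forces to vanish. Hence
\begin{equation}\label{eq:sign}
2^{2m-n}z_m=h_m\kappa_{p_m} \in H^{4m-2n}(\tM;\mathbb{Q}).
\end{equation}

\begin{lemma}\label{lem:poly}
In degrees $\leq N$ the homology groups of $\cM$ and $B\Gamma$ are finitely generated and free, $H^*(\cM)$ is polynomial on the $\kappa_{p_m}$, and $H^*(B\Gamma)$ is polynomial on the $z_m$.
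\end{lemma}
\begin{proof}
Suppose that a connected infinite loop space of finite type has, in degrees $\leq N$, a $p$-local homotopy group $\Zp$ in each degree $4m-2n$ and no others. Below degree $2p$ each $K(\bZ,2i)$ has polynomial cohomology, so in our range the Serre spectral sequences of the Postnikov tower collapse. Thus in degrees $\leq N$ the homology is free, and the cohomology is polynomial on any classes dual to the homotopy groups. We apply this twice.

By Galatius and Randal-Williams \cite{GRWStable, GRWStab}, $\cM$ has the homology of a component of $\Omega^\infty MT\theta$ in our range. The classes $p_1,\ldots,p_{n-1},e$ define a map from $BSO(2n)$ to a product of Eilenberg--MacLane spaces which is an isomorphism on mod $p$ cohomology in degrees $\leq 2p$. So for $2n<i \leq 4k$ the group $\pi_i(Y)_{(p)}$ is $\Zp$, dual to $p_m$, if $i=4m$, and is zero otherwise. By (d) the same holds for $H_i(Y)$. As $4k<2p-3$, the stable Hurewicz map and the Thom isomorphism identify this group with $\pi_{i-2n}(MT\theta)_{(p)}$. This proves the claim for $\cM$.

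By homological stability \cite{Charney} and group completion, $B\Gamma$ has in our range the homology of a component of the Grothendieck--Witt space of $(-1)^n$-quadratic forms over $\bZ$. After inverting $2$, the $i$th homotopy group of that space, for $i>0$, is the sum of the following \cite[\S 3.2]{Nine}:
\begin{itemize}
\item a copy of $\bZ[\tfrac12]$, if $i \equiv 2n \bmod 4$;
\item the odd part of $K_{4j-2}(\bZ)$, whose order is the numerator of $|B_{2j}|/4j$, if $i=4j-2$;
\item the odd part of $K_{4j-1}(\bZ)$, whose order divides the denominator of $B_{2j}/4j$, if $i=4j-1$.
\end{itemize}
For $i \leq N=2k-2$ we have $j<k$ and $2j<p-1$, so the finite groups have order prime to $p$. Thus $H^*(B\Gamma)$ is polynomial in our range, with one generator in each degree $4m-2n$.

By induction on $m$, it remains to show that modulo $p$ the class $z_m$ is not a polynomial in the $z_{m'}$ with $m'<m$. We test this on the cyclic group $C_p$, as in \cite{GRWPont}. Let $\chi$ be a faithful character and $i=2m-n$. For every virtual character $\alpha$ of dimension zero, $4(\alpha+(-1)^n\bar\alpha)$ is the multisignature of a nonsingular $(-1)^n$-quadratic form over $\bZ[C_p]$ \cite[\S 13A]{Wall}. Take $\alpha=(\chi-\bar\chi)^i$. Twice the resulting form has trivial signature and Arf invariant over $\bZ$, so is hyperbolic over $\bZ$. This gives a homomorphism $C_p \to \Gamma$ which pulls $\xi$ back to $\pm16(\chi-\bar\chi)^i$. It kills the $z_{m'}$ with $m'<m$, and sends $z_m$ to $\pm16(2c_1(\chi))^i \neq 0$.
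\end{proof}

We turn to $\tM$, and write $\Pi=\pi_1(\tM)$. Call a $\Zp[\Pi]$-module \emph{odd} if it has a finite filtration such that, on each quotient, $\Pi$ acts through $\Gamma$ and $-1 \in \Gamma$ acts as $-1$.

\begin{lemma}\label{lem:blockpi}
\mbox{}
\begin{enumerate}[(i)]
\item The map $\Pi \to \Gamma$ is onto, with finite kernel of order prime to $p$.
\item The group $\pi_i(\tM)_{(p)}$ is zero for $2 \leq i \leq n-2$, and is odd for $2 \leq i \leq N$, $i \neq N-1$. For $i=N-1$ it has a submodule $C$ of order at most $q$, with trivial action and odd quotient.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cB=B\blockdiff_\partial(W)$. The space of $\theta$-structures on $W$ is $\mathrm{Map}_*(W/\partial W,\Omega K)$, so there is an exact sequence
\begin{equation}\label{eq:les}
\cdots \lra A_{i+1} \lra \pi_i(\tM) \lra \pi_i(\cB) \overset{o}\lra A_i, \qquad A_i:=\Hom(H,\pi_{n+i}K).
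\end{equation}
Here $o$ is the obstruction to extending the structure over the $(n+i)$-cells of a block bundle over $S^i$. Note that $A_i=0$ for $i \geq n$.

For $2 \leq i \leq N$ we use three further exact sequences of $\Pi$-modules, all localised at $p$. Write $\cS_i$ for the smooth structure set of $W\times D^i$ relative to its boundary. The sequences are
\begin{gather}
\cS_i \lra \pi_i(\cB) \lra \pi_i(B\hAut_\partial(W)),\label{eq:s1}\\
\Theta_{2n+i} \lra \cS_i \lra \Hom(H,\pi_{n+i}(G/O)) \lra 0,\label{eq:s2}\\
\pi_{2n+i-1}(W) \lra \pi_i(B\hAut_\partial(W)) \lra \Hom(H,\pi_{n+i-1}(W)).\label{eq:s3}
\end{gather}
The first holds as $\cS_i=\pi_i(\hAut_\partial(W)/\blockdiff_\partial(W))$. For the second, compare the surgery sequences of $D^{2n+i}$ and $W\times D^i$. The space $\Sigma^i(W/\partial W)$ is a wedge of spheres, and the $p$-local surgery obstruction is a signature. As $W$ is parallelisable, this depends only on the top cell, which gives \eqref{eq:s2}. The third comes from the restriction fibration $\mathrm{Map}_*(W,W) \to \mathrm{Map}_*(\partial W,W)$.

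The stable vertical tangent bundle of the block bundle given by an element of $\cS_i$ is, up to sign, the vector bundle underlying its normal invariant. So $\cS_i \to \pi_i(\cB) \to A_i$ is, up to sign, the surjection in \eqref{eq:s2} followed by $G/O \to BO \to K$. By (b), $o$ is therefore $p$-locally onto for all $i \geq 2$. Thus $\pi_i(\tM)_{(p)}=\ker(o)_{(p)}$ for $i \geq 2$, and the image of $A_2$ in $\Pi$ is finite of order prime to $p$.

For (i) we use Kreck's description \cite{Kreck} of $\pi_1(\cB)=\pi_0\Diff_\partial(W)$; see \cite{KrMCG, KuRW} for its relation to framings. This group surjects onto the automorphisms of $H$ which preserve the intersection form and, if $n \neq 7$, also $\mu$. The kernel is an extension of $\Hom(H,S\pi_nSO(n))$ by $\Theta_{2n+1}$, where $S\pi_nSO(n)$ is the image of $\pi_nSO(n)$ in $\pi_nSO(n+1)$. The crossed homomorphism $o : \pi_1(\cB) \to A_1=\Hom(H,\pi_nSO)$ records the change of stable framing. On the kernel just described it is induced by $S\pi_nSO(n) \to \pi_nSO$. This last map has kernel of order at most $2$, and it is onto if $n \neq 7$. If $n=7$ its cokernel is $\bZ/2$, and the image of $o(\phi)$ in $\Hom(H,\bZ/2)$ is the change in $\mu$.

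In all cases, then, a lift of an element of $\Gamma$ can be corrected to lie in $o^{-1}(0)$, which is the image of $\Pi$. The kernel of $o^{-1}(0) \to \Gamma$ is an extension of a finite $2$-group by $\Theta_{2n+1}$. Its order is prime to $p$ by (c), as $2n+1<4k-1$. This proves (i).

For (ii), Hilton's theorem shows that for $a \leq 4k$ the group $\pi_a(W)_{(p)}$ vanishes unless $a=l(n-1)+1$, when it is spanned by Whitehead products of length $l$ and so is a quotient of $H^{\otimes l}_{(p)}$. On the left of \eqref{eq:s3} only $l=3$ occurs, for $i=n-1$. On the right only $l=2$ occurs, for $i=n$. So $\pi_i(B\hAut_\partial(W))_{(p)}$ is odd, and it vanishes for $i \leq n-2$.

By \eqref{eq:s1} and \eqref{eq:s2}, the quotient of $\pi_i(\cB)_{(p)}$ by the image of $\Theta_{2n+i}$ is odd. That image has trivial action and lies in $\ker(o)$. By (c) it vanishes unless $i=N-1$, when it has order at most $q$. Finally let $2 \leq i \leq n-2$, so that $i<N-1$. Then, $p$-locally, $\cS_i$ surjects onto $\pi_i(\cB)$ and maps isomorphically to $A_i$. Hence $\ker(o)_{(p)}=0$.
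\end{proof}

\begin{proposition}\label{prop:compare}
The map $H_i(\cM) \to H_i(\tM)$ is an isomorphism for $i \leq N$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:blockpi}(i) we have $H_*(B\Pi)=H_*(B\Gamma)$. Moreover $\Pi$ has no homology with coefficients in an odd module, since the central element $-1$ acts trivially on the homology of $\Gamma$. The universal cover of $\tM$ is $p$-locally $(n-2)$-connected, so by (d) its homology in degrees $2 \leq i \leq N$ is given by Lemma \ref{lem:blockpi}(ii). By Lemma \ref{lem:poly} we have $H_1(B\Gamma)=0$ and $H_{N-1}(B\Gamma)=0$. The spectral sequence of the universal cover now gives $H_i(\tM) \cong H_i(B\Gamma)$ for $i \leq N-2$, and an exact sequence
\begin{equation}\label{eq:five}
0 \lra H_N(\tM) \lra H_N(B\Gamma) \lra C \lra H_{N-1}(\tM) \lra 0.
\end{equation}

By Lemma \ref{lem:poly}, \eqref{eq:sign} and (a), the map $H_i(\cM) \to H_i(B\Gamma)$ is an isomorphism for $i<N$. For $i=N$ it is injective, and its image is the subgroup
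$$J=\{x \in H_N(B\Gamma) : \langle z_k,x\rangle \in q\Zp\}$$
of index $q$. The class $\kappa_{p_k}$ is defined on $\tM$ with $\Zp$-coefficients, so \eqref{eq:sign} shows that $H_N(\tM)$ also maps into $J$. By \eqref{eq:five} it follows that $H_N(\cM) \cong H_N(\tM) \cong J$. As $|C| \leq q$, the map $H_N(B\Gamma) \to C$ is then onto, and so $H_{N-1}(\tM)=0=H_{N-1}(\cM)$.
\end{proof}

We conclude as in \cite[\S 4]{RWUpper}. Write $F(M)=\blockdiff_\partial(M)/\Diff_\partial(M)$. By Cerf's theorem $F(W)$ and $F(D^{2n})$ are simply-connected, and $F(W)$ is the homotopy fibre of $\cM \to \tM$. Choose a disc in a collar of $\partial W$. By Morlet's lemma of disjunction \cite[Corollary 3.2]{BLR}, the induced map
$$F(D^{2n}) \lra F(W)$$
is $(2n-4)$-connected, so is an isomorphism on $H_i$ for $i \leq N-1$. Every mapping class has a representative supported away from the disc, so $\Pi$ acts trivially on $H_i(F(W))$ in these degrees.

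If the first non-zero reduced homology group of $F(W)$ lay in a degree $i \leq N-1$, the Serre spectral sequence would identify it with $H_{i+1}(\tM,\cM)$. This vanishes by Proposition \ref{prop:compare}. Hence $F(D^{2n})$ has no reduced homology in degrees $\leq N-1$, and so is $p$-locally $(2n-5)$-connected. Since $\pi_i(B\blockdiff_\partial(D^{2n}))=\Theta_{2n+i}$, the fibration
$$F(D^{2n}) \lra B\Diff_\partial(D^{2n}) \lra B\blockdiff_\partial(D^{2n})$$
gives Theorem \ref{thm:D}.

\end{document}
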